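\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}
\newtheorem{ax}{Axiom}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\pub}{\mathrm{pub}}
\newcommand{\law}{\mathrm{law}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{The Cost of Information in Games:\\ Constant Marginal Costs and Large Samples}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of producing information for several players, with information structures ordered by individual sufficiency. We characterize the monotone costs that are additive over independent structures and linear in the probability of success. Each is a sum of Kullback-Leibler distances from belief invariance, measured on auxiliary type spaces, and can depend on beliefs of every order. We also answer the many-player form of Blackwell's question about large samples. For structures with full support, we determine the rate at which samples from a source that identifies the state can be converted exactly into samples from a target.
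\end{abstract}

\section{Introduction}

Information is often produced for a group. A central bank, a rating agency or a platform determines what each member of its audience learns about the state, and also what each learns about the information of the others. Both matter for behavior. A theory of information as a commodity should therefore say what such a structure costs, and how much of one structure is needed to replace another.

For a single decision maker both questions have been answered. \citet{pst} show that constant marginal costs lead to weighted sums of Kullback-Leibler divergences. The question of when repetitions of one experiment dominate repetitions of another goes back to \citet{blackwell}. \citet{mpst} and \citet{ffht} show that it is governed by R\'enyi divergences.

This paper answers both questions for any finite number of players. In place of the Blackwell order we use \emph{individual sufficiency}, its extension to games by \citet{bm}. One structure is individually sufficient for another exactly when, in every game, its Bayes correlated equilibrium outcomes are among those of the other.

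\paragraph{Representation.}
A structure $\mu$ gives a joint distribution $\mu_\theta$ of the players' signals in each state $\theta$. All our results are expressed through the function
\begin{equation}\label{eq:r}
r^\mu_\theta(x_1,\dots,x_n)=\min\{\KL(P\Vert\mu_\theta): P \text{ has marginals } x_1,\dots,x_n\}.
\end{equation}
It is the exponential rate at which it becomes unlikely, in state $\theta$, that each player $i$ sees the empirical frequencies $x_i$.

Theorem~\ref{thm:cost} shows that a cost is monotone, additive and linear in the probability of success if and only if it has the form
\[
C(\mu)=\sum_{a\in\Theta}\ \inf_{x}\int r^\mu_\theta\big(x_1(t_1),\dots,x_n(t_n)\big)\,d\pi_a(\theta,t).
\]
Here $\pi_a$ is a measure on states and profiles of auxiliary types. Each type $t_i$ selects a distribution $x_i(t_i)$ for player $i$'s signal, subject to constraints determined by $\mu_a$. With one player the parameters of a cost form a matrix. With several players they are type spaces.

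\paragraph{Large Samples.}
We construct two families of divergences from \eqref{eq:r}, one indexed by finite type spaces and the other by trees of types. Theorem~\ref{thm:large} shows that they are complete. If each of them is at least as large for $\mu$ as for $\nu$, then $k$ samples from $\mu$, with an arbitrarily small proportion of extra samples, are individually sufficient for $k$ samples from $\nu$ once $k$ is large. No approximation error is allowed. It follows that the exchange rate between two structures is the infimum of the ratios of their divergences.

\paragraph{Higher-Order Beliefs.}
Neither result reduces to a player-by-player comparison. For every $M$ there are two structures that induce the same distribution of the first $M$ orders of beliefs, and that are separated by the simplest cost in our family (Proposition~\ref{prop:orders}).

\paragraph{Scope and Limitations.}
States and signals are finite. Theorem~\ref{thm:cost} covers structures that have full support conditional on a public signal, and Theorem~\ref{thm:large} covers structures with full support. The latter are generic, but other patterns of zeros arise in applications and we do not treat them. The type spaces in the representation are not unique. The one-player cases of both theorems are known, as we explain in \S\ref{sec:lit}.

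\section{Model}

There are $n\ge1$ players and a finite set $\Theta$ of at least two states. An \emph{information structure} $\mu=(S,(\mu_\theta))$ consists of a finite product set $S=S_1\times\dots\times S_n$ and a distribution $\mu_\theta\in\Delta(S)$ for each state. Player $i$ observes the $i$th coordinate. For $P\in\Delta(S)$ we write $P^i$ for its marginal on $S_i$, and $\m(P)=(P^1,\dots,P^n)$.

A \emph{garbling} of $\mu$ into a finite product set $U$ is a family of kernels $\varphi_\theta\colon S\to\Delta(U)$ with the following property. There are kernels $K_i\colon S_i\to\Delta(U_i)$ such that $\varphi_\theta(\cdot|s)$ has $i$th marginal $K_i(\cdot|s_i)$ whenever $\mu_\theta(s)>0$. Thus each player's new signal is a noisy version of her old one, while the correlation between the noises may depend on the state and on all the signals. We say that $\mu$ is \emph{individually sufficient} for $\nu=(U,(\nu_\theta))$, written $\mu\succeq\nu$, if some garbling satisfies $\mu_\theta\varphi_\theta=\nu_\theta$ for all $\theta$. For $n=1$ this is the Blackwell order.

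A structure is \emph{regular} if there are partitions $S_i=\bigsqcup_c S_i^c$ into nonempty sets, with a common index $c$, such that the support of every $\mu_\theta$ is the union of the \emph{blocks} $S^c=\prod_iS_i^c$. The block is a public signal, and we denote its distribution by $\mu^{\pub}_\theta$. For $n\ge2$ the blocks are the minimal common knowledge events. In keeping with this, for $n=1$ we take the blocks to be singletons. Structures with full support are regular, and so are purely public ones.

A \emph{cost function} assigns a number $C(\mu)\in[0,\infty)$ to every regular structure.

\subsection{Axioms}

The product $\mu\otimes\nu$ gives every player her signals from both structures, drawn independently conditional on the state. For $\alpha\in(0,1)$, the dilution $\alpha\cdot\mu$ runs $\mu$ with probability $\alpha$ and otherwise sends all players a new signal $o$. Both operations preserve regularity.

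\begin{ax}\label{ax:mon}
If $\mu\succeq\nu$ then $C(\mu)\ge C(\nu)$.
\end{ax}
\begin{ax}\label{ax:add}
$C(\mu\otimes\nu)=C(\mu)+C(\nu)$.
\end{ax}
\begin{ax}\label{ax:dil}
$C(\alpha\cdot\mu)=\alpha\,C(\mu)$.
\end{ax}

\subsection{Discussion}

Axioms~\ref{ax:add} and~\ref{ax:dil} are the constant marginal cost conditions of \citet{pst}, applied to the group. We impose no continuity. In Axiom~\ref{ax:dil} the failure is public, as when everyone knows whether a study was carried out.

Axiom~\ref{ax:mon} makes a structure free if every player's marginal is independent of the state, even when the pooled signals are informative. It therefore suits players who cannot pool their signals. As we will see, correlation does affect the cost when it changes what players believe about one another's beliefs.

\section{Representation}

A \emph{finite type space} is a nonnegative measure $\pi$ on $\Theta\times T$, where $T=T_1\times\dots\times T_n$ is finite. A \emph{conjecture} is a profile of maps $x_i\colon T_i\to\Delta(S_i)$, and we write $x(t)=(x_1(t_1),\dots,x_n(t_n))$. Define
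\begin{equation}\label{eq:D}
D_\pi(\mu)=\min_x\sum_{\theta,t}\pi(\theta,t)\,r^\mu_\theta(x(t)).
\end{equation}
To interpret this, let $\pi$ be a probability and suppose that players with types $t$ receive additional signals $s$. The signals are \emph{belief invariant} \citep{liu} if, given $t_i$, the signal $s_i$ is independent of $(\theta,t_{-i})$. Then $D_\pi(\mu)$ is the least Kullback-Leibler divergence of a belief invariant extension of $\pi$ from the actual distribution $\pi(\theta,t)\mu_\theta(s)$. It measures how far $\mu$ is from teaching the auxiliary types nothing.

The representation modifies \eqref{eq:D} in two ways. First, conjectures must agree with a reference state $a$ on public events. Let
\[
X^a_i(\mu)=\{x_i\in\Delta(S_i): x_i(S_i^c)=\mu_a^{\pub}(c)\text{ for all }c\},\qquad X^a(\mu)=\prod_iX_i^a(\mu).
\]
Second, we allow infinite type spaces. A \emph{type space anchored at $a$} consists of compact Hausdorff spaces $T_i$, distinguished points $t_i^0\in T_i$, and a Radon measure $\pi$ on $(\Theta\times T)\setminus\{(a,t^0)\}$. The measure may be infinite, but only near the removed point. A conjecture is \emph{admissible} if each $x_i$ is a continuous map into $X_i^a(\mu)$ with $x_i(t^0_i)=\mu_a^i$. Let
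\[
C_{a,\pi}(\mu)=\inf_{x\text{ admissible}}\int r^\mu_\theta(x(t))\,d\pi(\theta,t).
\]
This is finite, as the constant conjecture $\m(\mu_a)$ shows. A finite type space without distinguished types is regarded as anchored by adding distinguished types that carry no mass.

\begin{thm}\label{thm:cost}
A cost function $C$ satisfies Axioms~\ref{ax:mon}--\ref{ax:dil} if and only if there is, for each state $a$, a type space $\pi_a$ anchored at $a$ such that
\[
C(\mu)=\sum_{a\in\Theta}C_{a,\pi_a}(\mu)\qquad\text{for every regular }\mu.
\]
Every such $C$ is a pointwise limit of a net of costs of this form with finite type spaces.
\end{thm}

When $n=1$ the only admissible conjecture is $\mu_a$. The formula then becomes $\sum_{a\ne\theta}\beta_{a\theta}\KL(\mu_a\Vert\mu_\theta)$ with $\beta_{a\theta}=\pi_a(\{\theta\}\times T)$, which is the log-likelihood ratio cost of \citet{pst}.

\section{Comparing Structures in Large Samples}\label{sec:large}

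In this section all structures have full support. We need one more family of divergences.

A \emph{tree rooted at player $i$} is a finite type space grown as follows. Start with one type of player $i$, the root. At each step choose an existing type and create a new type for each of the other players. Pair the resulting profile with a state, and give this pair, called an \emph{edge}, a nonnegative weight. A tree may have no edges. For such a tree $\tau_i$, let $D_{\tau_i}(\mu|x_i)$ be the minimum in \eqref{eq:D} when the root's conjecture is fixed at $x_i$.

Let $a$ be a state and let $\tau=(\tau_1,\dots,\tau_n)$, where $\tau_i$ is rooted at $i$ and the weights in all the trees sum to at most one. Define
\begin{equation}\label{eq:E}
E_{a,\tau}(\mu)=\max_{P\in\Delta(S)}\Big[\sum_iD_{\tau_i}(\mu|P^i)-\KL(P\Vert\mu_a)\Big].
\end{equation}
Here nature pays to distort the signal frequencies in state $a$. It gains when the players' chains of conjectures about one another have difficulty explaining what was seen. Taking $P=\mu_a$ shows that $E_{a,\tau}\ge0$.

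Let $\mathcal D$ consist of all the functions \eqref{eq:D} and \eqref{eq:E}. A structure $\rho$ is \emph{identifying} if for each player $i$ the marginals $\rho^i_\theta$, $\theta\in\Theta$, are distinct.

\begin{thm}\label{thm:large}
Every $D\in\mathcal D$ is monotone and additive on structures with full support. If $\mu,\nu,\rho$ have full support and $\rho$ is identifying, the following are equivalent.
\begin{enumerate}
\item[(i)] $D(\mu)\ge D(\nu)$ for all $D\in\mathcal D$.
\item[(ii)] For every $\eps>0$ and all sufficiently large $k$, \ $\mu^{\otimes k}\otimes\rho^{\otimes\lceil\eps k\rceil}\succeq\nu^{\otimes k}$.
\end{enumerate}
\end{thm}

The \emph{exchange rate} $R(\mu,\nu)$ is the supremum of the numbers $R$ such that $\mu^{\otimes k}\succeq\nu^{\otimes\lfloor Rk\rfloor}$ for all large $k$.

\begin{cor}\label{cor:rate}
If $\mu$ and $\nu$ have full support and $\mu$ is identifying, then
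\[
R(\mu,\nu)=\inf\Big\{\frac{D(\mu)}{D(\nu)}: D\in\mathcal D,\ D(\nu)>0\Big\}.
\]
\end{cor}

If the infimum exceeds one, then $\mu^{\otimes k}\succeq\nu^{\otimes k}$ for all large $k$. By the theorem of \citet{bm}, every Bayes correlated equilibrium outcome under $\mu^{\otimes k}$ is then one under $\nu^{\otimes k}$, and the threshold for $k$ is the same in all games. If the infimum is below one, then for every $k$ this fails in some game.

Theorem~\ref{thm:large} also describes what remains when Axiom~\ref{ax:dil} is dropped.

\begin{cor}\label{cor:add}
A real function on structures with full support is monotone and additive if and only if it lies in the pointwise closure of the convex cone generated by $\mathcal D$.
\end{cor}

\section{Illustrative Examples}

\paragraph{One Player.}
Let $n=1$ and take a single type, with weights $w_\theta$ summing to $w$. Then \eqref{eq:D} with $w=1$ and \eqref{eq:E} with $w<1$ become, respectively,
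\[
-\log\sum_s\prod_\theta\mu_\theta(s)^{w_\theta}
\qquad\text{and}\qquad
(1-w)\log\sum_s\Big(\frac{\mu_a(s)}{\prod_\theta\mu_\theta(s)^{w_\theta}}\Big)^{1/(1-w)}.
\]
Up to scale, these are the two branches of the multivariate R\'enyi divergences of \citet{ffht}.

\paragraph{Individual Costs.}
Put unit mass on one pair $(\theta,t)$, with $\theta\ne a$, in which only player $i$'s type is distinguished. The cost is $\KL(\mu_a^i\Vert\mu_\theta^i)$. So charging each player a log-likelihood ratio cost for her own signal is a special case of Theorem~\ref{thm:cost}.

\paragraph{A Cost of Correlation.}
If instead all the types in $t$ are distinguished, the cost is
\[
H_{a\theta}(\mu)=\min\{\KL(P\Vert\mu_\theta):\m(P)=\m(\mu_a)\}.
\]
For conditionally independent signals this is $\sum_i\KL(\mu^i_a\Vert\mu^i_\theta)$. For a public signal it is $\KL(\mu_a\Vert\mu_\theta)$, counted once. In general it depends on the whole hierarchy of beliefs.

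\begin{prop}\label{prop:orders}
Let $n=2$ and $\Theta=\{0,1\}$. For every $M$ there are structures $\mu,\nu$ with full support such that $H_{10}(\mu)<H_{10}(\nu)$, and such that under any prior they induce the same joint distribution of the state and the players' first $M$ orders of beliefs. In particular, $\mu^{\otimes k}\succeq\nu^{\otimes k}$ fails for every $k$.
\end{prop}

\section{Related Literature}\label{sec:lit}

\paragraph{Information Costs.}
The axioms come from \citet{pst}, who treat one player and assume continuity. \citet{bi} obtain the same representation for bounded experiments from monotonicity without continuity, so the case $n=1$ of Theorem~\ref{thm:cost} is essentially theirs. In models of information acquisition in games, such as \citet{my} and \citet{denti}, each player pays for her own signal. We price the joint structure.

\paragraph{Large Samples.}
\citet{mpst} characterize large-sample dominance for generic experiments with two states, and use it to classify additive divergences. We follow them in passing from an order to a representation by separation. \citet{ffht} treat any finite number of states by the theory of preordered semirings. For one player and many states, \citet{bal} and \citet{haa} classify the additive divergences, and the latter gives the exchange rate for bounded experiments. All these results concern a single observer, and our proofs do not use them.

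\citet{cems} and \citet{fii} study repeated signals observed by several players. The latter show that the speed of common learning is that of the slowest individual learner, whatever the correlation between signals. Our comparison has to hold in all games at a given sample size, and for this comparison correlation matters.

\paragraph{Comparison of Information Structures.}
Individual sufficiency is closely related to the belief invariant signals of \citet{liu} and the non-communicating garblings of \citet{lrs}. \citet{gossner} and \citet{peski} study other orders, to which our results do not apply.

\paragraph{Information Theory.}
The projection \eqref{eq:r} is known from distributed hypothesis testing. For two observers and full support, $H_{a\theta}$ is the optimal error exponent under zero-rate communication \citep{han,sp,watanabe}. Defining R\'enyi divergences by optimizing weighted sums of Kullback-Leibler divergences is the barycentric approach of \citet{mbv}. Definitions \eqref{eq:D} and \eqref{eq:E} extend it by adding informational constraints.

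\section{Proof Sketch}

\noindent\textbf{Step 1.} Each player reduces her sample to its empirical frequencies. Regard the possible frequencies as types. By the minimax theorem, the inequalities for $D_\pi$ then give a way for each player to translate source frequencies into target frequencies so that, up to subexponential factors, no outcome occurs too often in any state.

\smallskip\noindent\textbf{Step 2.} Rare outcomes must also occur often enough. If one player sometimes produces a rare output, the others must have outputs to accompany it in every situation she cannot rule out. Those outputs need companions in turn. The inequalities for $E_{a,\tau}$ say that this tree of requirements can be met.

\smallskip\noindent\textbf{Step 3.} We next match probabilities exactly. Extra samples let each player guess the state. We construct maps, applied by each player separately, that favor one chosen outcome over all others by an exponential factor. With them we show that no linear functional separates the target from the garblings of the source.

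\smallskip\noindent\textbf{Step 4.} For costs, Axiom~\ref{ax:dil} replaces Step 2. The missing probability is supplied by an expensive public signal that is rarely bought. Separation and compactness then give the representation.

\section{Conclusions}

In games, the divergences that price and rank information are indexed by type spaces. Three questions remain. The first is whether the results extend to arbitrary supports, which would include nested and hence dynamic information. The second is which features of $\pi_a$ are identified by the cost. The third is whether exchange rates can be computed efficiently.

\appendix

\section{Preliminaries}

For profiles of distributions we use the norm $|x|=\max_i\|x_i\|_1$. A map between sets of profiles is \emph{local} if its $i$th coordinate depends only on the $i$th coordinate of its argument. Garblings are closed under composition, products and mixtures, and the choice of garbling may depend on a public signal. We use the minimax theorem \citep{sion} in the following form.

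\begin{itemize}
\item[(M)] Consider finitely many continuous convex functions on a compact convex subset of a Euclidean space. If each convex combination of them is nonpositive somewhere, then they are all nonpositive at a common point.
\end{itemize}

\subsection{Properties of the Projected Divergence}

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $\mu\succeq\nu$ with kernels $K_i$, then $r^\nu_\theta(x_1K_1,\dots,x_nK_n)\le r^\mu_\theta(x)$.
\item[(b)] If each $z_i\in\Delta(S_i\times U_i)$ has marginals $x_i,y_i$, then $r_\theta^{\mu\otimes\nu}(z)\ge r^\mu_\theta(x)+r^\nu_\theta(y)$. Equality holds if $z_i=x_i\times y_i$ for all $i$.
\item[(c)] $r^{\alpha\cdot\mu}_\theta(\alpha x+(1-\alpha)\delta_o)=\alpha\, r_\theta^\mu(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply $\varphi_\theta$ to the minimizer in \eqref{eq:r} and use the data processing inequality. For (b), the divergence of a distribution from a product measure is at least the sum of the divergences of its two marginals, with equality for products. For (c), the competitors with finite divergence are the distributions $\alpha P+(1-\alpha)\delta_{(o,\dots,o)}$ with $\m(P)=x$.
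\end{proof}

For the next two lemmas, fix a regular $\nu$, a state $\theta$, and a strictly positive distribution $p$ on the blocks. Let $Y_i$ be the set of distributions on $U_i$ with block masses $p$, let $Y=\prod_iY_i$, and write $r=r^\nu_\theta$. A structure with full support may be treated here as a single block, even when $n=1$. By the chain rule,
\begin{equation}\label{eq:blocks}
r(y)=\KL(p\Vert\nu_\theta^{\pub})+\sum_cp(c)\,r_\theta^{\nu|c}(y^c),
\end{equation}
where $\nu|c$ and $y^c$ are obtained by conditioning on block $c$.

\begin{lem}\label{lem:reg}
\begin{enumerate}
\item[(a)] $r$ is continuous, jointly in $p$ and $y$.
\item[(b)] $r(y)\ge\frac12|y-\m(\nu_\theta)|^2$, and
\[
r((1-\lambda)y+\lambda y')\le(1-\lambda)r(y)+\lambda r(y')-\tfrac12\lambda(1-\lambda)|y-y'|^2 .
\]
\item[(c)] Let $y^*\in Y$, and let $J$ be a set of players $i$ for each of whom $y_i^*$ minimizes $r(\cdot,y^*_{-i})$ on $Y_i$. Then $y_i^*$ has full support for $i\in J$, and for some $L$,
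\[
0\le r(y_J,y^*_{-J})-r(y^*)\le L|y_J-y^*_J|^2\qquad\text{for all }y_J .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (b) follows from Pinsker's inequality, which makes $\KL(\cdot\Vert\nu_\theta)$ strongly convex with modulus one in $\|\cdot\|_1$. By \eqref{eq:blocks}, it suffices to prove (a) and (c) for one block.

(a) Let $\m(P)=y$. Apply to each coordinate a kernel that takes $y_i$ to $y_i'$ and changes the signal with probability $\frac12\|y_i-y'_i\|_1$. This gives $P'$ with $\m(P')=y'$ and $\|P-P'\|_1\le n|y-y'|$. Now use the uniform continuity of $\KL(\cdot\Vert\nu_\theta)$.

(c) Let $P$ attain $r(y^*)$. Moving from $P$ toward a distribution that charges a new point lowers the divergence with infinite slope. Moving toward $\prod_jy_j^*$ therefore shows that $P$ has the same support as this product. Replacing the $i$th factor by the uniform distribution shows that $y^*_i$ has full support for $i\in J$. Hence, for $y_J$ near $y_J^*$,
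\[
P+\sum_{i\in J}(y_i-y_i^*)\times\prod_{j\ne i}y_j^*
\]
is a distribution with the same support as $P$ and with marginals $(y_J,y^*_{-J})$. Its divergence $g(y_J)$ is smooth, bounds $r(y_J,y^*_{-J})$ from above, and equals it at $y^*_J$. So $y^*_J$ minimizes $g$ in each player's variable separately, and the gradient of $g$ vanishes there. This gives the upper bound near $y_J^*$, and hence everywhere since $r$ is bounded. The lower bound follows from the upper bound and convexity, because $y^*_J$ is a relative interior point.
\end{proof}

\subsection{Focusing on One Outcome}

The next lemma is what allows us to pass from exponential estimates to exact garblings.

\begin{lem}\label{lem:focus}
For every $\lambda\in(0,1)$ there is $\delta>0$ with the following property. For each $y^*\in Y$ there is a local map $\psi\colon Y\to Y$ such that $\psi(y^*)=y^*$, $|\psi(y)-y|\le3\lambda$ for all $y$, and
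\begin{equation}\label{eq:focus}
r(\psi(y))\le(1-\lambda)r(y)+\lambda r(y^*)-\delta\qquad\text{whenever }\psi(y)\ne y^*.
\end{equation}
\end{lem}

\begin{proof}
Fix $y^*$, put $\gamma=\lambda/2$, and let $\omega$ be the modulus of continuity of $r$. We first construct a local map $\tilde\psi$ that equals $y^*$ near $y^*$, moves points by at most $\lambda/2$, and satisfies, for some $\delta>0$,
\begin{equation}\label{eq:focus2}
r(\tilde\psi(z))\le r(z)+\gamma|z-y^*|^2-\delta\qquad\text{whenever }\tilde\psi(z)\ne y^*.
\end{equation}

Let $J$ be the set of all players $i$ for whom $y^*_i$ minimizes $r(\cdot,y^*_{-i})$. By continuity there are points $w_j\in Y_j$ for $j\notin J$, and numbers $\beta,R_0>0$, such that
\[
r(w_j,z_{-j})\le r(z)-\beta\qquad\text{for }j\notin J\text{ and }|z-y^*|\le R_0.
\]
Choose $\eta\in(0,1/n)$ with $2\eta\le\lambda/2$ and $\omega(2\eta)\le\gamma R_0^2/2$.

\emph{Players in $J$.} Write $d=z_J-y^*_J$ and $h(d)=r(z_J,y^*_{-J})-r(y^*)$. By Lemma~\ref{lem:reg}(c), $h$ is defined on a ball of some radius $2R_1$ and $0\le h(d)\le L|d|^2$. Being convex, it is $4LR$-Lipschitz on the ball of radius $R$, for each $R\le R_1$. Choose $\eta_1\le2\eta$, and then $\eta_0<\eta_1$, so that
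\[
\omega(\eta_1)\le\min\{\eta\beta/2,\ \gamma R_1^2/2\},\qquad 4L/\log(\eta_1/\eta_0)\le\gamma/2 .
\]
Let $\chi(t)$ be $0$ for $t\le\eta_0$, $1$ for $t\ge\eta_1$, and affine in $\log t$ in between. For $i\in J$ put $\tilde d_i=\chi(\|d_i\|_1)d_i$ and $\tilde\psi_i(z_i)=y_i^*+\tilde d_i$. Then $|\tilde d-d|\le\eta_1$. We claim that
\begin{equation}\label{eq:soft}
h(\tilde d)\le h(d)+\gamma|d|^2/2 .
\end{equation}
Let $R=|d|$. If $R>R_1$, this follows from the choice of $\eta_1$. If $R\le R_1$, the inequality $t\log(R/t)\le R$ gives $|\tilde d-\chi(R)d|\le R/\log(\eta_1/\eta_0)$. Convexity gives $h(\chi(R)d)\le h(d)$, and the Lipschitz bound yields \eqref{eq:soft}.

\emph{Players outside $J$.} Choose $\eta_2\le\eta_1$ with $\omega(\eta_2)\le\gamma\eta_0^2/4$. For $j\notin J$ put $\tilde\psi_j(z_j)=y_j^*$ if $\|z_j-y_j^*\|_1\le\eta_2$. Otherwise put $\tilde\psi_j(z_j)=(1-\eta)z_j+\eta w_j$, and call $j$ \emph{active}. No coordinate moves by more than $2\eta$.

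We check \eqref{eq:focus2} in three cases.
\begin{itemize}
\item If $|z-y^*|>R_0$, then $r$ rises by at most $\omega(2\eta)\le\gamma|z-y^*|^2-\gamma R_0^2/2$.
\item Suppose $|z-y^*|\le R_0$ and some player is active. Moving only the active coordinates produces a convex combination of $z$ and the points $(w_j,z_{-j})$, with weight $\eta$ on each active $j$. This lowers $r$ by at least $\eta\beta$. The remaining moves raise it by at most $\omega(\eta_1)\le\eta\beta/2$.
\item If no player is active, \eqref{eq:soft} gives $r(\tilde\psi(z))\le r(z)+\gamma\eta_0^2/4+\gamma|d|^2/2$. If $\tilde\psi(z)\ne y^*$ then $|d|>\eta_0$, so this is at most $r(z)+\gamma|d|^2-\gamma\eta_0^2/4$.
\end{itemize}

Now let $\psi(y)=\tilde\psi((1-\lambda)y+\lambda y^*)$. Lemma~\ref{lem:reg}(b) and \eqref{eq:focus2} give \eqref{eq:focus}, and $\psi$ moves points by at most $5\lambda/2$.

It remains to make $\delta$ independent of $y^*$. For $y^{**}$ close to $y^*$, modify each $\psi_i$ by replacing the value $y_i^*$ with $y_i^{**}$. Since $\psi=y^*$ near $y^*$, the new map fixes $y^{**}$. Wherever it differs from $y^{**}$, the old map differs from $y^*$. By continuity it therefore works for $y^{**}$, with $\delta/2$. Finitely many such neighborhoods cover $Y$.
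\end{proof}

\subsection{Histograms}\label{sec:hist}

A \emph{$k$-histogram} is the empirical distribution of a sequence of length $k$. For a regular $\nu$, let $N_\theta(q)$ be the probability under $\nu_\theta^{\otimes k}$ of the joint histogram $q$. There are polynomially many histograms, and
\[
N_\theta(q)=\exp\big(-k\,\KL(q\Vert\nu_\theta)+O(\log k)\big)
\]
uniformly over $q$ supported on the blocks \citep[Chapter 2]{ck}.

Let $z$ be a profile of $k$-histograms with common block masses. There is a joint $k$-histogram $q$ with
\begin{equation}\label{eq:good}
\m(q)=z\qquad\text{and}\qquad N_\theta(q)\ge\exp(-k\,r^\nu_\theta(z)-o(k)),
\end{equation}
uniformly in $z$. To find it, round the minimizer in \eqref{eq:r} down to multiples of $1/k$. The deficits in the $n$ marginals have the same total in each block, so they can be filled greedily within that block. We call such a $q$ a \emph{$\theta$-completion} of $z$. It follows that the players' histograms equal $z$ with probability $\exp(-k\,r_\theta^\nu(z)+o(k))$.

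Suppose a garbling produces such a profile $z$. Choose a joint $k$-histogram $q$ with $\m(q)=z$, in a way that may depend on the state and on all signals, and output a uniformly random sequence with histogram $q$. This is again a garbling, because player $i$'s output is uniform among the sequences with histogram $z_i$. The measure $\nu_\theta^{\otimes k}$ is also uniform given the joint histogram. So to compare the output with $\nu^{\otimes k}_\theta$ it suffices to compare the law of $q$ with $N_\theta$.

\subsection{Separation}

\begin{lem}\label{lem:sep}
Consider a class of structures that contains the trivial structure and is closed under products. Let $\mathcal F$ be a family of nonnegative additive functions on it. Let $C$ be additive, and suppose $C(\mu)\ge C(\nu)$ whenever $F(\mu)\ge F(\nu)$ for all $F\in\mathcal F$. Then $C$ is in the pointwise closure of the convex cone generated by $\mathcal F$.
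\end{lem}

\begin{proof}
Otherwise, separation in finite dimensions gives structures $\mu_{(1)},\dots,\mu_{(l)}$ and numbers $v_j$ with $\sum_jv_jF(\mu_{(j)})\ge0$ for all $F\in\mathcal F$ and $\sum_jv_jC(\mu_{(j)})<0$. Since $F\ge0$, we can raise the $v_j$ slightly to make them rational, and then scale them to integers. Let $\mu$ be the product of the $\mu_{(j)}^{\otimes v_j}$ with $v_j>0$, and $\nu$ the product of the $\mu_{(j)}^{\otimes|v_j|}$ with $v_j<0$. This pair contradicts the hypothesis.
\end{proof}

\section{Proof of Theorem~\ref{thm:cost}}

\subsection{The Representation Satisfies the Axioms}

Suppose $\mu\succeq\nu$. For $s$ in the support of $\mu$, the probability that $\varphi_\theta(\cdot|s)$ gives to a block $U^d$ equals $K_i(U_i^d|s_i)$ for every $i$. It is therefore independent of $\theta$ and constant on each block of $\mu$. Hence $x_i\mapsto x_iK_i$ maps $X_i^a(\mu)$ into $X_i^a(\nu)$. It also maps $\mu_a^i$ to $\nu_a^i$, so it preserves admissibility. Lemma~\ref{lem:basic}(a) now gives Axiom~\ref{ax:mon}.

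Products and marginals of admissible conjectures are admissible, so Lemma~\ref{lem:basic}(b) gives Axiom~\ref{ax:add}. The admissible conjectures for $\alpha\cdot\mu$ are exactly $\alpha x+(1-\alpha)\delta_o$ with $x$ admissible for $\mu$, so Lemma~\ref{lem:basic}(c) gives Axiom~\ref{ax:dil}.

\subsection{From the Axioms to Finite Type Spaces}

From now on $C$ satisfies the axioms. In this appendix $\rho$ denotes the public signal that reports the true state with probability $2/3$, and otherwise a uniformly chosen other state. The \emph{guess} from $l$ samples is the most frequent report, with ties broken publicly and uniformly. In state $\theta$ its law is $(1-e_l)\delta_\theta+e_l\cdot\mathrm{uniform}$, where $e_l\le e^{-c_0l}$ for some $c_0>0$ and all large $l$.

For such $l$, and any regular $\zeta$,
\begin{equation}\label{eq:universal}
\zeta_\theta\ge e^{-c_0l}\zeta_{\theta'}\ \text{ for all }\theta,\theta'\qquad\Longrightarrow\qquad C(\zeta)\le l\,C(\rho).
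\end{equation}
Indeed, let $\bar\zeta$ be the average of the $\zeta_\theta$. Drawing a signal profile from $(\zeta_a-e_l\bar\zeta)/(1-e_l)$ after the guess $a$ garbles $\rho^{\otimes l}$ into $\zeta$. This inversion is the one used by \citet[Lemma 12]{ffht}.

\begin{lem}\label{lem:order}
If $C_{a,\pi}(\mu)\ge C_{a,\pi}(\nu)$ for every state $a$ and finite type space $\pi$, then $C(\mu)\ge C(\nu)$.
\end{lem}

\begin{proof}
Fix $\eps\in(0,1)$ and let $b=c_0\eps$. Choose $\lambda$ so that moves of size $3\lambda$ within any $X^a(\nu)$ change each $r^\nu_\theta$ by at most $b/2$. Let $\psi^a$ be the map of Lemma~\ref{lem:focus} for $r_a^\nu$ on $X^a(\nu)$, at the point $\m(\nu_a)$ where $r^\nu_a$ vanishes. Take $\delta$ common to all $a$.

\emph{A partial simulation.} We garble $\mu^{\otimes k}\otimes\rho^{\otimes\lceil\eps k\rceil}$. Let $a$ be the guess from the second factor. It is wrong with probability at most $e^{-bk}$. If the block frequencies in the first factor are not within $k^{-1/3}$ of $\mu_a^{\pub}$, all players output $o$. This is a public event, and it has probability $o(1)$ in every state.

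Otherwise player $i$ rescales her histogram $x_i$ within each block to get a point $t_i\in X^a_i(\mu)$. Let $T_i$ be the finite set of possible values of $t_i$. For every probability $\pi$ on $\Theta\times T$, the identity conjecture gives
\[
C_{a,\pi}(\nu)\le C_{a,\pi}(\mu)\le\sum_{\theta,t}\pi(\theta,t)\,r_\theta^\mu(t).
\]
By (M) there is a local map $f^a\colon T\to X^a(\nu)$ with $r^\nu_\theta(f^a(t))\le r^\mu_\theta(t)$ for all $\theta$ and $t$. Let $y=f^a(t)$. Since $r^\mu_\theta(t)\le r^\mu_\theta(x)+o(1)$, the estimates of \S\ref{sec:hist} give, for all $\theta$ and $a$,
\begin{equation}\label{eq:mom1}
\EE_\theta\big[e^{k\,r_\theta^\nu(y)}\,1\{\text{the output is not }o\}\ \big|\ \text{the guess is }a\big]\le e^{o(k)}.
\end{equation}

Draw publicly a joint histogram $q^*$ from $N_a$, conditioned on lying within $k^{-1/3}$ of $\nu_a$. The conditioning event has probability $1-o(1)$. Player $i$ replaces $\psi^a_i(y_i)$ by a $k$-histogram $z_i$ at distance $o(1)$ that has the block masses of $q^*$. If $\psi_i^a(y_i)=\nu_a^i$, she takes $z_i=(q^*)^i$. In state $\theta$, choose $q=q^*$ if $a=\theta$ and $\psi^a(y)=\m(\nu_a)$. Otherwise let $q$ be a $\theta$-completion of $z$. Output a uniform sequence with histogram $q$.

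Three events contribute to the probability of a histogram $q$ in state $\theta$.
\begin{itemize}
\item The guess is right and $\psi^a(y)=\m(\nu_a)$. This contributes at most $(1+o(1))N_\theta(q)$.
\item The guess is right and $\psi^a(y)\ne\m(\nu_a)$. Then $r^\nu_\theta(z)\le r_\theta^\nu(y)-\delta+o(1)$. By \eqref{eq:good} and \eqref{eq:mom1}, the expectation of $1/N_\theta(q)$ over this event is at most $e^{-\delta k+o(k)}$. So the event contributes at most $e^{-\delta k+o(k)}N_\theta(q)$.
\item The guess is wrong. Then $r^\nu_\theta(z)\le r^\nu_\theta(y)+b/2+o(1)$. In the same way, this contributes at most $e^{-bk/2+o(k)}N_\theta(q)$.
\end{itemize}
Let $\hat\nu_\theta$ be the law of the output, restricted to $U^k$. We have shown that $\hat\nu_\theta\le(1+o(1))\nu_\theta^{\otimes k}$ pointwise and that $\hat\nu_\theta$ has mass $1-o(1)$.

\emph{Supplying the remainder.} Let $\alpha=1-\eps/2$, and define on $U^k$
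\[
\zeta_\theta=\frac{\alpha\,\nu_\theta^{\otimes k}-(1-\eps)\hat\nu_\theta}{\eps}.
\]
For large $k$ we have $\frac14\nu_\theta^{\otimes k}\le\zeta_\theta\le\frac1\eps\nu_\theta^{\otimes k}$, and $\zeta_\theta$ has mass $\frac12+o(1)$. Put the remaining mass on $(o,\dots,o)$. Then $\zeta$ is regular, and by \eqref{eq:universal} we have $C(\zeta)\le Bk$ for large $k$, where $B$ does not depend on $\eps$.

Given the structure $(\eps\cdot\zeta)\otimes\mu^{\otimes k}\otimes\rho^{\otimes\lceil\eps k\rceil}$, output the signal of $\zeta$ when the dilution succeeds, and run the partial simulation otherwise. On $U^k$ the output has law $\eps\zeta_\theta+(1-\eps)\hat\nu_\theta=\alpha\nu_\theta^{\otimes k}$, so the result is exactly $\alpha\cdot\nu^{\otimes k}$. The axioms give
\[
\alpha k\,C(\nu)\le\eps Bk+k\,C(\mu)+\lceil\eps k\rceil C(\rho).
\]
Divide by $k$, let $k\to\infty$, and then let $\eps\to0$.
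\end{proof}

For fixed $a$, nonnegative combinations of the functions $C_{a,\pi}$ with $\pi$ finite are of the same form, by taking disjoint unions. Lemmas~\ref{lem:sep} and~\ref{lem:order} therefore give a net of finite type spaces $\pi_a^j$ such that $\sum_aC_{a,\pi_a^j}\to C$ pointwise.

\subsection{Passing to the Limit}

Take limits along an ultrafilter that contains the tails of the net. All terms are nonnegative, so the limits $C_a=\lim_jC_{a,\pi_a^j}$ are finite and sum to $C$. Fix $a$. We represent $C_a$ by an anchored type space.

Relabeling signals changes none of these functions, so we may let $\mu$ range over the set of regular structures whose signals are integers. Let
\[
T_i=\prod_\mu X_i^a(\mu),\qquad t_i^0=(\mu_a^i)_\mu,\qquad \Omega=(\Theta\times T)\setminus\{(a,t^0)\}.
\]
Write $t(\mu)\in X^a(\mu)$ for the $\mu$-coordinate of $t\in T$. For each $j$ and $\mu$, choose an optimal conjecture for $C_{a,\pi^j_a}(\mu)$. Together these choices map each type of player $i$ in $\pi^j_a$ to a point of $T_i$. Let $\bar\pi^j$ be the image measure, restricted to $\Omega$. Then
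\begin{equation}\label{eq:image}
\int r^\mu_\theta(t(\mu))\,d\bar\pi^j=C_{a,\pi_a^j}(\mu)\le\int r^\mu_\theta(x(t))\,d\bar\pi^j
\end{equation}
for every admissible conjecture $x$ on $T$.

At each point of $\Omega$, one of the continuous functions $(\theta,t)\mapsto r_\theta^\mu(t(\mu))$ is positive. If $\theta\ne a$, take $\mu=\rho$. If $\theta=a$, take any $\mu$ with $t(\mu)\ne\m(\mu_a)$. By \eqref{eq:image}, the measures $\bar\pi^j$ are therefore eventually bounded on each compact subset of $\Omega$. The Riesz representation theorem gives a Radon measure $\pi$ with $\int g\,d\pi=\lim_j\int g\,d\bar\pi^j$ for every continuous $g$ with compact support.

The conjecture $t\mapsto t(\mu)$ is admissible. Approximating $r^\mu_\theta(t(\mu))$ from below by continuous functions with compact support, we get from \eqref{eq:image} that $C_{a,\pi}(\mu)\le C_a(\mu)$.

For the reverse inequality, let $x$ be admissible with finite integral. Let $\chi\colon[0,\infty)\to[0,1]$ be continuous, zero on $[0,1]$ and one on $[2,\infty)$. Put
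\[
x^l_i=\mu_a^i+\chi\big(l\,\|x_i-\mu_a^i\|_1\big)(x_i-\mu_a^i).
\]
The function $r_\theta^\mu(x^l(t))$ has compact support in $\Omega$, so by \eqref{eq:image} its $\pi$-integral is at least $C_a(\mu)$. By Lemma~\ref{lem:reg}(b) and (c),
\[
r^\mu_a(x^l(t))\le L|x(t)-\m(\mu_a)|^2\le2L\,r_a^\mu(x(t)).
\]
On the states $\theta\neq a$ the integrand is bounded and $\pi$ is finite. Dominated convergence as $l\to\infty$ gives $\int r^\mu_\theta(x(t))\,d\pi\ge C_a(\mu)$. Thus $C_a=C_{a,\pi}$. \qed

\section{Proof of Theorem~\ref{thm:large}}

All structures in this appendix have full support.

\subsection{Properties of the Divergences}

Lemma~\ref{lem:basic} shows that $D_\pi$ is monotone and additive. To treat $E_{a,\tau}$, write $F^\mu_\tau(P)$ for the bracket in \eqref{eq:E}.

A \emph{field} on a tree is a random assignment of a signal $\sigma_v$ to each type $v$. Write $\sigma_e$ for the signal profile on an edge $e$, and $\theta_e$ and $w_e$ for the edge's state and weight. Edge distributions that agree on shared types can be glued into a field: draw the root signal, and then draw the new signals on each edge conditionally on the signal of the type to which the edge was attached. Hence
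\[
D_{\tau_i}(\mu|x_i)=\min\sum_ew_e\,\KL(\law(\sigma_e)\Vert\mu_{\theta_e}),
\]
where the minimum is over fields with root law $x_i$. To \emph{run} a field from a given root signal means to apply these conditional kernels, defined arbitrarily on null events.

\begin{lem}\label{lem:E}
\begin{enumerate}
\item[(a)] The functions $D_{\tau_i}(\mu|\cdot)$, over trees of total weight at most one, are uniformly equicontinuous.
\item[(b)] $F^\mu_\tau$ is concave.
\item[(c)] $E_{a,\tau}$ is additive.
\item[(d)] $E_{a,\tau}$ is monotone.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Run the optimal field for $x_i$ from a root with law $x_i'$. Every edge law changes by at most $\|x_i-x_i'\|_1$.

(b) Let $(Z,s)$ be random, with $Z$ taking finitely many values, $\law(s|Z)=P_Z$ and $\law(s)=P$. Run the optimal field for $P^i$ from $s_i$. Conditionally on $Z$, this is a field with root law $P_Z^i$. Writing $I$ for mutual information, data processing gives
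\[
\EE\,\KL(\law(\sigma_e|Z)\Vert\mu_{\theta_e})-\KL(\law(\sigma_e)\Vert\mu_{\theta_e})=I(Z;\sigma_e)\le I(Z;s).
\]
Also $\EE\,\KL(P_Z\Vert\mu_a)-\KL(P\Vert\mu_a)=I(Z;s)$. The weights sum to at most one, so $\EE F_\tau^\mu(P_Z)\le F^\mu_\tau(P)$.

(c) Lemma~\ref{lem:basic}(b) gives $F_\tau^{\mu\otimes\nu}(P\times Q)=F^\mu_\tau(P)+F_\tau^\nu(Q)$, which is one inequality. For the other, let $(s,u)$ have law $W$, with $P=\law(s)$ and $Q_s=\law(u|s)$. On $\tau_i$, run from $s_i$ the optimal field $\sigma$ for $D_{\tau_i}(\mu|P^i)$. With independent randomness, run from $u_i$ the optimal field $\upsilon$ for $D_{\tau_i}(\nu|Q_s^i)$. The pair is a field with root law $W^i$, and $\sigma$ and $\upsilon$ are independent given $s$. By the chain rule and convexity,
\[
\KL(\law(\sigma_e,\upsilon_e)\Vert\mu_{\theta_e}\times\nu_{\theta_e})\le\KL(\law(\sigma_e)\Vert\mu_{\theta_e})+\EE\,\KL(\law(\upsilon_e|s)\Vert\nu_{\theta_e}).
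\]
Moreover $\KL(W\Vert\mu_a\times\nu_a)=\KL(P\Vert\mu_a)+\EE\,\KL(Q_s\Vert\nu_a)$. Hence $F_\tau^{\mu\otimes\nu}(W)\le F_\tau^\mu(P)+\EE F^\nu_\tau(Q_s)$.

(d) Let $\mu\succeq\nu$ and $Q\in\Delta(U)$. Give $(s,u)$ the law $Q(u)\mu_a(s)\varphi_a(u|s)/\nu_a(u)$, and let $P=\law(s)$. Applying the chain rule in both orders gives
\begin{equation}\label{eq:kappa}
\KL(Q\Vert\nu_a)=\KL(P\Vert\mu_a)+\kappa,\qquad\kappa=\EE\,\KL\big(\law(u|s)\Vert\varphi_a(\cdot|s)\big).
\end{equation}
Define the \emph{excess} of a random pair of profiles $(\sigma,\upsilon)$ in state $\theta$ to be $\EE\,\KL(\law(\upsilon|\sigma)\Vert\varphi_\theta(\cdot|\sigma))$. Define the excess of a pair of signals of player $j$ in the same way, with $K_j$ in place of $\varphi_\theta$. If a pair of profiles has excess at most $\kappa$, then so does each player's pair, by data processing and convexity. In that case the chain rule and data processing also give
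\begin{equation}\label{eq:edge}
\KL(\law(\upsilon)\Vert\nu_\theta)\le\KL(\law(\sigma)\Vert\mu_\theta)+\kappa .
\end{equation}

Place $(s_i,u_i)$ at the root of $\tau_i$. Its excess is at most $\kappa$. On an edge $e$ attached to $v$, draw the new $\sigma$-signals from $\sigma_v$ by the optimal field for $P^i$. Then draw the new $\upsilon$-signals from $\varphi_{\theta_e}(\cdot|\sigma_e)$, conditioned on the coordinate $\upsilon_v$. The excess of $(\sigma_e,\upsilon_e)$ equals that of $(\sigma_v,\upsilon_v)$. By induction, \eqref{eq:edge} holds on every edge. Summing over edges gives
\[
\sum_iD_{\tau_i}(\nu|Q^i)\le\sum_iD_{\tau_i}(\mu|P^i)+\kappa .
\]
With \eqref{eq:kappa}, this says $F_\tau^\nu(Q)\le F^\mu_\tau(P)$.
\end{proof}

Statement (ii) of the theorem now gives $kD(\mu)+\lceil\eps k\rceil D(\rho)\ge kD(\nu)$, and hence (i). For the rest of the proof we assume (i), and write $Y=\prod_i\Delta(U_i)$.

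\subsection{Simulation at the Exponential Scale}

\begin{lem}\label{lem:rough}
For every $\xi>0$ the following holds for all large $k$. For each state $a$ and each $y^*\in Y$, some garbling of $\mu^{\otimes k}$ outputs a profile $y\in Y$ with
\[
\EE_\theta\, e^{k\,r^\nu_\theta(y)}\le e^{k\xi}\quad\text{for all }\theta,\qquad\PP_a(y=y^*)\ge e^{-k(r_a^\nu(y^*)+\xi)} .
\]
\end{lem}

\begin{proof}
We prove the statement with $2\xi$ in place of $\xi$. A \emph{context} is a pair $(\theta,x)$, where $x$ is a profile of $k$-histograms on the sets $S_i$.

\emph{A default map.} Regard histograms as types. For each probability $\pi$ on contexts, $D_\pi(\nu)\le D_\pi(\mu)\le\sum\pi(\theta,x)r^\mu_\theta(x)$. By (M) there is a local map $f$ into $Y$ with
\begin{equation}\label{eq:default}
r^\nu_\theta(f(x))\le r^\mu_\theta(x)\qquad\text{in every context.}
\end{equation}

\emph{A source for $y^*$.} For each $\tau$, the inequality $E_{a,\tau}(\mu)\ge E_{a,\tau}(\nu)$ provides a $P$ with
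\begin{equation}\label{eq:common}
F_\tau^\mu(P)\ge\sum_iD_{\tau_i}(\nu|y_i^*)-r^\nu_a(y^*).
\end{equation}
A convex combination of such inequalities is another one, obtained by scaling the weights and joining the trees at their roots. By Lemma~\ref{lem:E}(a) and (b), (M) and compactness, a single $P$ satisfies \eqref{eq:common} for all $\tau$.

Let $x^*$ be a profile of $k$-histograms within $O(1/k)$ of $\m(P)$, and put
\[
\kappa=r_a^\nu(y^*)-r_a^\mu(x^*)+\xi .
\]
We have $\KL(P\Vert\mu_a)\ge r_a^\mu(\m(P))$. So \eqref{eq:common} and Lemma~\ref{lem:E}(a) imply that for large $k$, uniformly in $y^*$,
\begin{equation}\label{eq:tree}
D_{\tau_i}(\nu|y_i^*)\le D_{\tau_i}(\mu|x^*_i)+\kappa
\end{equation}
for every $i$ and every tree $\tau_i$ of weight at most one. The tree without edges shows that $\kappa\ge0$.

\emph{Unfolding the contexts.} Choose an integer $L$ such that moves of size $2/L$ change each $r^\nu_\theta$ by at most $\xi$. We build a truncated universal cover, a construction familiar from distributed computing \citep{angluin}. Each type $v$ belongs to a player $i(v)$ and carries a histogram $x_v$. Each edge $e$ carries a context $(\theta_e,x_e)$, where $x_e$ lists the histograms of its types.

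Start with one edge with context $(a,x^*)$. Its $n$ types have depth $0$. To each type $v$ of depth less than $L$, attach one edge for each context $(\theta,x)$ with $x_{i(v)}=x_v$, except for the context of the edge that created $v$. The new types have depth one more than $v$. The number $V$ of edges is polynomial in $k$, and the following holds.
\begin{itemize}
\item[$(*)$] A type $v$ of depth less than $L$ lies in exactly one edge of each context $(\theta,x)$ with $x_{i(v)}=x_v$.
\end{itemize}

Removing the first edge leaves $n$ rooted trees. Apply \eqref{eq:tree} to all probability weights on each of them, bounding its right side by the conjecture $v\mapsto x_v$. By (M) there are labels $y_v\in\Delta(U_{i(v)})$, equal to $y_i^*$ at the roots, with
\begin{equation}\label{eq:labels}
r^\nu_{\theta_e}(y_e)\le r^\mu_{\theta_e}(x_e)+\kappa
\end{equation}
on every edge of these trees. On the first edge, \eqref{eq:labels} holds by the definition of $\kappa$.

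For $v$ of depth $d$, let
\[
\tilde y_v=(1-d/L)\,y_v+(d/L)\,f_{i(v)}(x_v).
\]
Depths within an edge differ by at most one, so $\tilde y_e$ is within $2/L$ of a convex combination of $y_e$ and $f(x_e)$. By \eqref{eq:default}, \eqref{eq:labels} and convexity,
\begin{equation}\label{eq:labels2}
r^\nu_{\theta_e}(\tilde y_e)\le r^\mu_{\theta_e}(x_e)+\kappa+\xi .
\end{equation}

\emph{The garbling.} Let $p=e^{-k\kappa}/V$. In context $(\theta,x)$, output $\tilde y_e$ with probability $p$ for each edge $e$ with this context. With the remaining probability output $f(x)$.

Types of depth $L$ carry the default label. So by $(*)$, player $i$'s output has the following law: it puts mass $p$ on $\tilde y_v$ for each of her types of depth less than $L$ with $x_v=x_i$, and the rest on $f_i(x_i)$. This law depends only on $x_i$, so we have defined a garbling.

By \eqref{eq:default} and \eqref{eq:labels2},
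\[
\EE_\theta\, e^{k\,r_\theta^\nu(y)}\le(1+e^{k\xi})\sum_x\PP_\theta(x)\,e^{k\,r_\theta^\mu(x)}\le e^{k\xi+o(k)}.
\]
The first edge gives $\PP_a(y=y^*)\ge p\,\PP_a(x^*)=\exp(-k(r^\nu_a(y^*)+\xi)+o(k))$.
\end{proof}

\subsection{Exact Simulation}

Fix $\eps>0$ and write $r_\theta=r_\theta^\nu$. Since $\rho$ is identifying, each player can guess the state from her own signals in $\rho^{\otimes\lceil\eps k\rceil}$ so that, for some $b>0$ and all large $k$, the probability that anyone is wrong is at most $e^{-bk}$. Choose $\lambda\in(0,1)$ so that
\begin{equation}\label{eq:wrong}
r_\theta(z)\le(1-\lambda)r_\theta(y)+b/2\qquad\text{whenever }|z-y|\le3\lambda .
\end{equation}
Let $\delta\le b/2$ satisfy Lemma~\ref{lem:focus} for every $r_\theta$, and fix $0<\xi<\lambda\delta/4$.

\paragraph{Garblings aimed at given histograms.}
Choose a state $a$, and a joint $k$-histogram $q^\theta$ for each state $\theta$. Let $y^\theta=\m(q^\theta)$, and let $\psi^\theta$ be the map of Lemma~\ref{lem:focus} for $r_\theta$ and $y^\theta$.

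Obtain $y$ from $\lceil(1-\lambda)k\rceil$ samples of $\mu$ by Lemma~\ref{lem:rough}, applied to $a$ and $y^a$. If player $i$'s guess is $\theta'$, she rounds $\psi_i^{\theta'}(y_i)$ to a nearest $k$-histogram $z_i$. In state $\theta$, choose $q=q^\theta$ if $z=y^\theta$, and a $\theta$-completion of $z$ otherwise. Output a uniform sequence with histogram $q$. We claim that, uniformly in all these choices,
\begin{align}
\EE_\theta\Big[\frac{1\{q\ne q^\theta\}}{N_\theta(q)}\Big]&\le\exp\big(k(\lambda r_\theta(y^\theta)-\delta+\xi)+o(k)\big)\quad\text{for all }\theta,\label{eq:leak}\\
\frac{\PP_a(q=q^a)}{N_a(q^a)}&\ge\exp\big(k(\lambda r_a(y^a)-\xi)-o(k)\big).\label{eq:hit}
\end{align}

For \eqref{eq:leak}, suppose $q\ne q^\theta$. Then $1/N_\theta(q)\le e^{k\,r_\theta(z)+o(k)}$ by \eqref{eq:good}. If all guesses are right, then $\psi^\theta(y)\ne y^\theta$ and \eqref{eq:focus} bounds $r_\theta(z)$ up to $o(1)$. Otherwise \eqref{eq:wrong} does, and this event has probability at most $e^{-bk}$ and is independent of $y$. In both cases we conclude with $\EE_\theta\,e^{k(1-\lambda)r_\theta(y)}\le e^{k\xi}$.

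For \eqref{eq:hit}, note that $q=q^a$ in state $a$ whenever $y=y^a$ and all guesses are right. This has probability at least $\exp(-k((1-\lambda)r_a(y^a)+\xi)-o(k))$, while $N_a(q^a)\le e^{-k\,r_a(y^a)+o(k)}$.

\paragraph{No separating functional.}
The garblings of $\mu^{\otimes k}\otimes\rho^{\otimes\lceil\eps k\rceil}$ into $U^k$ whose output is uniform given its joint histogram form a compact convex set. Suppose none of them yields $\nu^{\otimes k}$. Then there are functions $g_\theta$ of the joint histogram such that each of these garblings has payoff
\begin{equation}\label{eq:sepg}
\sum_\theta\EE_\theta\, g_\theta(q)<G,\qquad\text{where }G=\sum_{\theta,q}N_\theta(q)g_\theta(q).
\end{equation}
We show that this is impossible for $k$ above a threshold that does not depend on $g$.

Call $q$ \emph{central} for $\theta$ if $r_\theta(\m(q))\le\delta/2$. Central histograms exist for large $k$. Add a constant to each $g_\theta$ so that its maximum over central histograms is zero. Since \eqref{eq:sepg} is strict, $g$ is not identically zero, and we can scale it so that
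\[
\max_{\theta,q}N_\theta(q)|g_\theta(q)|=1 .
\]
Let $A_k$ be the number of pairs $(\theta,q)$. It is polynomial in $k$, and $G\le A_k$.

First choose each $q^\theta$ central with $g_\theta(q^\theta)=0$. By \eqref{eq:leak} and $|g_\theta|\le1/N_\theta$, the payoff in each state is at least $-\exp(k(-\delta/2+\xi)+o(k))$, which tends to zero. So $G>-1/2$ for large $k$.

Some term of $G$ has absolute value one, so the positive terms of $G$ sum to at least $1/2$. Hence there is a pair $(a,q^*)$ with $N_a(q^*)g_a(q^*)\ge1/(2A_k)$. Since $g_a(q^*)>0$, the histogram $q^*$ is not central for $a$. That is, $r^*=r_a(\m(q^*))>\delta/2$.

Now use this $a$, set $q^a=q^*$, and keep the other $q^\theta$. By \eqref{eq:leak} and \eqref{eq:hit}, the payoff is at least
\[
\frac{1}{2A_k}\,e^{k(\lambda r^*-\xi)-o(k)}-e^{k(\lambda r^*-\delta+\xi)+o(k)}-o(1).
\]
The rate $\lambda r^*-\xi$ in the first term exceeds $\lambda\delta/4$, and it exceeds the rate in the second by more than $\delta/2$. So the payoff grows exponentially and eventually exceeds $A_k\ge G$. This contradicts \eqref{eq:sepg} and proves (ii). \qed

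\section{Proofs of the Remaining Results}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Monotonicity and additivity show that $R(\mu,\nu)$ is at most the infimum. Conversely, let $l,l'$ be positive integers with $l'/l$ below the infimum. Then $\mu^{\otimes l}$ and $\nu^{\otimes l'}$ satisfy (i). Theorem~\ref{thm:large} with $\rho=\mu$ gives $\mu^{\otimes(lk+\lceil\eps k\rceil)}\succeq\nu^{\otimes l'k}$ for all large $k$. Since samples can be discarded, $R(\mu,\nu)\ge l'/(l+\eps)$ for every $\eps>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:add}]
Let $C$ be monotone and additive. If (i) holds, then (ii) gives $kC(\mu)+\lceil\eps k\rceil C(\rho)\ge kC(\nu)$ for large $k$, so $C(\mu)\ge C(\nu)$. Now apply Lemma~\ref{lem:sep}. The converse holds because monotonicity and additivity are preserved by nonnegative combinations and pointwise limits.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:orders}]
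Let $m=2M+3$, $N=8m$ and $S_1=S_2=\mathbb Z_N$. Given $\ell\colon\mathbb Z_N\to\{-1,1\}$ with mean zero, $\gamma\in(0,1)$ and $\eps\in(0,1-\gamma)$, define
\[
\mu_\theta(s_1,s_2)=\frac{1-\gamma+\eps\theta\,\ell(s_1)}{N^2}+\frac{\gamma}{2N}\,1\{s_2-s_1\in\{0,1\}\}.
\]
We compare two labelings $\ell$. Each consists of four runs of alternating sign, with lengths $(2m,2m,2m,2m)$ in the first and $(m,m,3m,3m)$ in the second. Every pattern of length at most $m$ occurs equally often in the two.

The \emph{$j$-window} of a signal $s$ is $(\ell(s-j),\dots,\ell(s+j))$. Given a player's signal, the law of the state and the opponent's $(j-1)$-window is determined by her own $j$-window and the overall frequencies of $(j-1)$-windows. By induction, for $j\le M$ her first $j$ orders of beliefs are the same function of her $j$-window under both labelings. The joint law of the state and the two $M$-windows is determined by the frequencies of patterns of length $m$. So the two structures induce the same joint distribution of the state and the first $M$ orders of beliefs.

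A Taylor expansion of the divergence gives $H_{10}=\eps^2Q/2+o(\eps^2)$, where
\[
Q=\min\{\EE_0\,h^2:\ \EE_0[h|s_1]=\ell(s_1),\ \EE_0[h|s_2]=0\}.
\]
The minimizer has the form $f(s_1)+g(s_2)$. Let $W$ be the doubly stochastic matrix of $s_2$ given $s_1$ in state $0$. The constraints read $f+Wg=\ell$ and $W^{\top}f+g=0$. On functions with mean zero, $WW^\top=\gamma^2B$, where $Bf(s)=\frac14(f(s-1)+2f(s)+f(s+1))$. Hence, with the inner product of the uniform distribution,
\[
Q=\langle\ell,f\rangle=\sum_{j\ge0}\gamma^{2j}\langle\ell,B^j\ell\rangle .
\]

The first labeling has period $4m$ and the second does not, so their autocorrelations differ at some lag. At the smallest such lag $j$, the coefficients of $\gamma^{2j}$ differ. The two values of $Q$ therefore differ for small $\gamma$, and the two values of $H_{10}$ differ for small $\eps$. Let $\mu$ be the structure with the smaller value. The last assertion follows because $H_{10}$ is monotone and additive.
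\end{proof}

\end{document}
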